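\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact long-time laws for the transients of reaction diffusion fronts\\
whose reaction terms have no linear part}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how solutions of $u_t=u_{xx}+f(u)$, with $f(u)\approx ru^p$ near $u=0$ and $p\geq2$, approach the slowest traveling front. For every monotone initial front whose tail lies below an explicit threshold, we obtain the leading correction to the front position, with its constant, as an integral of the tail. The solution settles onto a fixed translate of the traveling front if and only if the tail is integrable. For regular tails we also obtain the excess speed, which decays slowly and can oscillate forever. For the power law that lies exactly at the threshold the front gains a distance of order $t^{1-1/p}$. If $f=u^2(1-u)$, its position is then $t/\sqrt2+\sqrt{3t}\,[1+o(1)]$. Finally, we give in closed form the decay times that Giuggioli, Kalay and Kenkre studied numerically. All results are proved.
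\end{abstract}

\maketitle

\section{Introduction}

Flames, autocatalytic reactions and invading populations advance as fronts. Their simplest description, in units in which the diffusion constant and the growth rate equal 1, is
\begin{equation}
u_t=u_{xx}+f(u),\qquad u(x,0)=u_0(x). \label{rd}
\end{equation}
We are concerned with reaction terms that are positive for $0<u<1$ and have $f'(0)=0$, so that growth at low density requires interaction. Traveling fronts then exist for all speeds from a minimum value $c$ upwards~\cite{AW}. The slowest has an exponential tail, and the others decay more slowly.

Giuggioli, Kalay and Kenkre~\cite{GKK} studied the approach to the slowest front numerically, for three such nonlinearities. They measured exponential decay times, saw nonmonotonic transients, and found that power law tails with exponent $\gtrsim3$ still lead to the speed $c$. For $f\approx u^p$, numerical work and comparison arguments~\cite{SM,KSM}, and formal matched expansions~\cite{NB,LNK}, place the borderline at the exponent $1/(p-1)$. Alfaro~\cite{Alfaro} proved that this exponent separates finite speed from acceleration, and weaker degeneracies are treated in ref.~\cite{BCZ}. The slowest front is known to be stable in exponentially and polynomially weighted spaces~\cite{WX}. For pushed fronts with steep initial data, exponential convergence is classical~\cite{FM,Rothe}, and An, Henderson and Ryzhik~\cite{AHR} have obtained the explicit rate when $f'(0)>0$.

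These theorems bound the speed, or describe convergence to a fixed translate of the front. They do not locate a front that reaches the speed $c$ while running ever further ahead of $ct$. We solve that problem here. If $X(t)$ is the front position and $f\approx ru^p$, we show that
\begin{equation}
X(t)-ct\sim\kappa\int^{ct}P(x)\,dx,\qquad
P(x)=u_0(x)\left[1-\frac{(p-1)\,r\,x\,u_0(x)^{p-1}}{c}\right]^{-1/(p-1)}, \label{main}
\end{equation}
whenever the integral diverges and the bracket stays away from zero. The constant $\kappa$ is given by a quadrature, and nothing beyond monotonicity is asked of the tail. We also obtain the differentiated law, and the different law that holds for the power tail at which the bracket vanishes. The closest earlier work is that of Leach, Needham and Kay~\cite{LNK,LNK2}, who treat $f=u^p(1-u)$ with power or exponential tails by matched expansions. We claim no priority for formal versions of those special cases. To our knowledge, neither the general law nor a proof of its power law cases has been given before.

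In Sec.~\ref{sec2} we define $\kappa$ and evaluate it for the nonlinearities of ref.~\cite{GKK}. The transients are derived in Sec.~\ref{sec3}, and Sec.~\ref{sec4} closes with some remarks.

\section{The slowest front and its response constant for three nonlinearities}
\label{sec2}

Throughout, $f\in C^2[0,1]$, $f(0)=f'(0)=f(1)=0$, $f'(1)<0$, and $f>0$ on $(0,1)$. We use two classical facts~\cite{AW}. First, there is a decreasing front $U(x-ct)$ of minimal speed $c>0$, and it is the only front with an exponential tail. We set $U(0)=1/2$. Second, for $0<\delta\leq1$ and $c'<c$, the solution that starts from the step $\delta\,\mathbf 1_{x\leq0}$ tends to 1 uniformly on $x\leq c't$. We call this the \emph{spreading property}.

Write $U'=-\eta(U)$. In the phase plane the front is the unstable manifold of $u=1$ and the stable manifold of $u=0$. Hence $\eta\in C^2[0,1]$, $\eta(0)=\eta(1)=0$, $\eta'(0)=c$ and $\eta'(1)<0$. The front equation reads
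\[
f=\eta b,\qquad b=c-\eta',\qquad b(0)=0,\quad b(1)>c .
\]
We define
\begin{equation}
\psi(u)=\exp\left(-\int_0^u\frac{b}{\eta}\right),\qquad
\frac1\kappa=\int_0^1\psi\,du,\qquad
g(u)=\frac{\kappa}{\psi(u)}\int_u^1\psi . \label{kappa}
\end{equation}
Then $\psi(U(z))$ is a constant multiple of $e^{cz}\eta(U(z))$, $g(0)=1$, and $0\leq g\leq\kappa(1-u)$. Differentiation gives, with all functions evaluated at $U(z)$,
\begin{equation}
\partial_z\psi=b\psi,\qquad(\partial_z+b)g=\kappa\eta,\qquad(\partial_z+b)\eta'=f',\qquad(\partial_z+\eta')\eta=0. \label{ident}
\end{equation}
We shall also need $Q=f'+2\eta\eta''$. Where stated, we assume the power behavior
\begin{equation}
f'(u)\sim p\,r\,u^{p-1}\quad(u\to0),\qquad p\geq2,\ r>0. \label{power}
\end{equation}
It holds in the three cases below, whose exact fronts are given in ref.~\cite{GKK}.

\subsection{The logarithmic case}

Let $c=\ln2$, $\ell=\ln(1+u)$ and $f=(1+u)\ell^2(c-\ell)(2-c+\ell)$, so that $p=2$ and $r=c(2-c)$. Then
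\[
\eta=(1+u)\ell(c-\ell),\quad\psi=(1+u)(1-\ell/c)^2,\quad
\kappa=\frac{4c^2}{3-2c-2c^2}\approx2.94,\quad Q=-\ell^2[1+(1-c+\ell)^2].
\]

\subsection{The quadratic case}

For $f=u^2(1-u)$ we have $c=1/\sqrt2$, $p=2$, $r=1$, and
\[
\eta=cu(1-u),\qquad\psi=(1-u)^2,\qquad\kappa=3,\qquad Q=-u^2 .
\]

\subsection{The cubic case}

For $f=(c^2/\pi)\sin(\pi u)[1-\cos(\pi u)]$ with $c^2=16\pi/(81\sqrt3)$ we have $p=3$, $r=\pi^2c^2/2$, and
\[
\eta=(c/\pi)\sin(\pi u),\qquad\psi=\cos^2(\pi u/2),\qquad\kappa=2,\qquad Q=-c^2[1-\cos(\pi u)] .
\]
In all three cases $Q\leq0$, $Q(0)=0$, $Q(1)=-2c^2$ and $\eta'(1)=-c$.

\section{Transients on the way to the slowest front}
\label{sec3}

We take $u_0$ nonincreasing, with $u_0(-\infty)=1$ and $u_0(+\infty)=0$. For $t>0$ we then have $u_x<0$. We define $X(t)$ by $u(X(t),t)=1/2$ and write $z=x-X(t)$. The speed used in ref.~\cite{GKK} is the rate at which the area under the front grows, $\upsilon(t)=\int f(u)\,dx$. We measure the tail by
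\begin{equation}
\sigma=\limsup_{x\to\infty}\frac{x}{T(u_0(x))},\qquad T(u)=\int_u^{1/2}\frac{du'}{f(u')},\qquad T(0)=\infty .
\end{equation}
This is the speed at which reaction alone would move the level $1/2$. Under Eq.~(\ref{power}), $\sigma=\limsup\,(p-1)r\,x\,u_0^{p-1}$.

Our method is to (i) subtract from $u$ a freely evolving tail, (ii) show that the remainder stays close to $U$, and (iii) calculate how the tail displaces it. Sections~\ref{A} and \ref{B} carry out these steps. The results for long tails follow in Secs.~\ref{C}--\ref{E}, and the exponential decay times in Sec.~\ref{F}. Below, $C$ and $\gamma$ are positive constants that may change from line to line, and $\sim$ means that the ratio tends to 1.

\subsection{Separating the tail from the interior}
\label{A}

Let $\mu=3c/4$. Take $\delta<1/4$ so small that $\varepsilon=\max_{[0,2\delta]}|f'|\leq3c^2/32$, that $b\leq c/4$ on $[0,\delta]$, and that $b\geq3c/4$ on $[1-3\delta,1]$. We may reduce $\delta$ later. Choose $\tilde f\in C^2$ with $0\leq\tilde f\leq f$, $\tilde f=f$ on $[0,\delta]$ and $\tilde f(2\delta)=0$. The \emph{free tail} $\theta$ is the solution of
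\[
\theta_t=\theta_{xx}+\tilde f(\theta),\qquad\theta(x,0)=\min(u_0,\delta).
\]
It is nonincreasing in $x$, and $0<\theta\leq\min(u,2\delta)$ for $t>0$. Put
\[
v=u-\theta,\qquad w=v_x+\eta(v),\qquad
E(t)=\int e^{cz}w^2\,dz,\qquad N(t)^2=\int e^{-c|z|/2}\theta^2\,dz .
\]
Up to sign, $w$ is the shape defect function of refs.~\cite{AHR0,AHR}, from which we also take the weighted energy. The energy of $u$ itself is infinite when the tail is long, and for this reason we work with $v$.

\medskip\noindent\textbf{Lemma 1.} \emph{Suppose that $\theta(X(t)-L,t)\to0$ for every $L$. Then $u(X+z,t)\to U(z)$ uniformly, $\dot X\to c$, and for some $t_0$ and all $t\geq t_0$,}
\begin{equation}
E(t)\leq Ce^{-\gamma t}+C\int_{t_0}^te^{-\gamma(t-s)}N(s)^2\,ds. \label{energy}
\end{equation}

We first bound the width of $v$, by racing the front against an exponential barrier as in ref.~\cite{Zlatos}. Define $Y(t)$ by $u(Y(t),t)=\delta$. For each $c'<c$,
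\begin{equation}
Y(t)\geq Y(s)+c'(t-s)-C,\qquad0<s\leq t. \label{race}
\end{equation}
To see this, compare $u(\cdot,s)$ with a step of height $\delta$ ending at $Y(s)$. For large $t-s$, use the spreading property. For bounded $t-s$, the uniform solution issued from $\delta$ exceeds $\delta$ by an amount of order $t-s$. At a distance $d$ behind the step, the step solution differs from it by only $O(e^{-d^2/4(t-s)})$.

Now fix $t$ and take $c'=7c/8$. By Eq.~(\ref{race}), $u<\delta$ in the region $x>Y(t)-c'(t-s)+C$, $0<s\leq t$. There $v$ vanishes initially and $v_s\leq v_{xx}+\varepsilon v$. Since $\mu c'\geq\mu^2+\varepsilon$, the function $\exp\{-\mu[x-Y(t)+c'(t-s)-C]\}$ is a supersolution. Therefore
\begin{equation}
v(x,t)\leq Ce^{-\mu(x-Y(t))}. \label{vtail}
\end{equation}
It follows that $u\leq\theta(Y,t)+Ce^{-\mu(x-Y)}$ for all $x$, where $\theta(Y,t)\leq\theta(X,t)\to0$. Because $f(u)\leq Cu$, we get $Y(t+\tau)\leq Y(t)+C_\tau$ for fixed $\tau$ and large $t$. By the spreading property we can choose $\tau$ so that $u(x,t+\tau)\geq1-\delta$ for $x\leq Y(t)$. Hence, for large $t$, $u\geq1-\delta$ on $x\leq Y(t)-C$. Thus $X-Y$ is bounded, Eqs.~(\ref{race}) and (\ref{vtail}) hold with $X$ in place of $Y$ at large times, and
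\begin{equation}
b(v)\leq c/4\ \ \text{for }z\geq C,\qquad b(v)\geq3c/4\ \ \text{for }z\leq-C. \label{bsign}
\end{equation}

Next let $F=f(u)-f(v)-\tilde f(\theta)$ and $h=w_x+b(v)w=v_{xx}+cv_x+f(v)$. Then
\begin{equation}
(\partial_t+c\partial_x)v=h+F,\qquad(\partial_t+c\partial_x)w=[\partial_x+\eta'(v)](h+F). \label{weq}
\end{equation}
We have $|F|\leq C\theta$ everywhere and $|F|\leq C\theta v$ where $\theta\leq\delta$. So $|F|\leq C\theta\min(1,e^{-\mu z})$ for large $t$.

Let $\|\cdot\|$ be the $L^2$ norm with weight $e^{c(x-ct)}$. Interior parabolic estimates extend the decay (\ref{vtail}) to the derivatives of $v$, and $2\mu>c$. We may therefore integrate by parts:
\begin{equation}
\frac{d}{dt}\|w\|^2=-2\int e^{c(x-ct)}h(h+F)\,dx\leq-\|h\|^2+\|F\|^2. \label{diss}
\end{equation}
The function $\omega=e^{cz/2}w$ satisfies $\omega_z+[b(v)-c/2]\omega=e^{cz/2}h$. We integrate this equation from $+\infty$ when $z\geq0$ and from $-\infty$ when $z<0$. Equation~(\ref{bsign}) gives
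\[
|\omega(z)|\leq C\int e^{-c|z-z'|/4}e^{cz'/2}|h(z')|\,dz' ,
\]
and Young's inequality gives $\|h\|^2\geq2\gamma\|w\|^2$. Since $\|w\|^2=e^{c(X-ct)}E$ and $\|F\|^2\leq Ce^{c(X-ct)}N^2$, integration of Eq.~(\ref{diss}) yields
\[
E(t)\leq Ce^{-2\gamma t-c[X(t)-ct]}+C\int_{t_0}^te^{-2\gamma(t-s)-c[X(t)-X(s)-c(t-s)]}N(s)^2\,ds .
\]
Using Eq.~(\ref{race}) with $c(c-c')\leq\gamma$, we arrive at Eq.~(\ref{energy}).

The hypothesis makes $N\to0$, and hence $E\to0$. Thus $v_z+\eta(v)\to0$ in $L^2_{\rm loc}$, while $v\to1/2$ at $z=0$. By Gronwall's inequality $v$, and with it $u$, tends to $U$ locally uniformly. Monotonicity makes the convergence of $u$ uniform, and parabolic estimates give it locally in $C^2$. Then $\dot X=-(u_{xx}+f)/u_x\to c$, which completes the proof.

\subsection{Response of the front to the tail}
\label{B}

We keep the hypothesis of Lemma 1. The first response formula needs no regularity of the tail.

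\medskip\noindent\textbf{Lemma 2.} \emph{There is a function $\Delta(t)=X(t)-ct+o(1)$ such that}
\begin{equation}
\dot\Delta=\int K(z,t)\,\theta(X+z,t)\,dz+O(E),\qquad|K|\leq Ce^{-c|z|/2},\qquad\int K\,dz\to\kappa c. \label{resp}
\end{equation}

Let $\Phi(v)=\int_0^v\eta$ and $I(t)=\int e^{c(x-ct)}\Phi(v)\,dx=e^{c(X-ct)}J(t)$. By dominated convergence and an integration by parts, $J$ tends to $J_\infty=c^{-1}\int e^{cz}\eta(U)^2dz$. We set $\Delta=c^{-1}\ln(I/J_\infty)$. From Eq.~(\ref{weq}) and one more integration by parts,
\[
\dot I=\int e^{c(x-ct)}\left[\eta(v)F-\eta'(v)w^2\right]dx .
\]
This is Eq.~(\ref{resp}) with $K=e^{cz}\eta(v)F/(cJ\theta)$, and the bound on $K$ follows from those on $v$ and $F$. Pointwise, $F/\theta\to f'(U)$. Therefore $\int K\,dz$ tends to $\int\psi f'dz/\int\psi\eta\,dz$. The denominator is $1/\kappa$. By Eq.~(\ref{ident}), $\psi f'=\partial_z(\psi\eta')$, so the numerator is $\eta'(0)=c$.

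\medskip\noindent\textbf{Lemma 3.} \emph{Let $m(t)=\theta(X(t),t)$. Suppose also that $E\leq Cm^2$, and that $\theta(X(t)+z,t+s)/m(t)\to1$ locally uniformly in $(z,s)$. Then, locally uniformly in $z$,}
\begin{equation}
\dot X-c\sim\kappa c\,m,\qquad W\equiv u_x+\eta(u)=m\,[c\,g(U(z))+o(1)]. \label{speed}
\end{equation}

Schauder estimates applied to $\theta/m(t)$ show that $\theta_x$ and $\theta_t$ are $o(m)$ near the front. There $F/m\to f'(U)$ and $F_x=O(m)$. Equation~(\ref{weq}) can be rewritten as
\begin{equation}
w_t=w_{xx}+q\,w+F_x+\eta'(v)F,\qquad q=Q(v)-\eta''(v)w, \label{wlin}
\end{equation}
with $q$ bounded.

Take any $t_n\to\infty$ and put $w_n(z,s)=w(X(t_n)+cs+z,t_n+s)/m(t_n)$. The bound on $E$ and interior estimates for Eq.~(\ref{wlin}) give a subsequence along which $w_n$ and $\partial_zw_n$ converge locally uniformly. The limit is defined for all real $s$, is bounded in $L^2(e^{cz}dz)$ uniformly in $s$, and solves
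\[
\partial_sw=[\partial_z+\eta'(U)]\,[w_z+b(U)w+f'(U)] .
\]
By Eq.~(\ref{ident}), $w_*=cg(U)-\eta'(U)$ is a stationary solution, for which the second bracket equals $\kappa c\,\eta(U)$. It has finite norm, because it is bounded and is $O(e^{-cz})$ at $+\infty$.

The difference between the limit and $w_*$ solves the homogeneous equation. The argument of Eq.~(\ref{diss}), with $v=U$ and $F=0$, shows that its norm decays exponentially in $s$. Being bounded as $s\to-\infty$, it vanishes. Hence $w/m\to w_*$ and $(h+F)/m\to\kappa c\,\eta(U)$. Equation~(\ref{speed}) follows from
\[
\dot X-c=\frac{h+F+\theta_t+c\theta_x}{-u_x},\qquad W=w+\theta_x+\eta(v+\theta)-\eta(v).
\]

\subsection{Initial fronts that reach the minimal speed}
\label{C}

\noindent\textbf{Result 1.} \emph{If $\sigma<c$, then $u(X+z,t)\to U(z)$ uniformly and $\dot X\to c$. If $\sigma>c$, then $\limsup X(t)/t\geq\sigma$.}

\medskip
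Equation~(\ref{power}) is not needed here. For any function of the form $\Theta=T^{-1}(S)$,
\begin{equation}
\Theta_t-\Theta_{xx}-f(\Theta)=-f(\Theta)\left[S_t-S_{xx}+f'(\Theta)S_x^2+1\right]. \label{Seq}
\end{equation}
Let $\sigma<c$. Choose $k$ with $\sigma<1/k<c$, and then $\delta$ so small that $c_1=(1+k^2\varepsilon)/k<c$. For $S=k(x-c_1t)-C$ the bracket in Eq.~(\ref{Seq}) is nonpositive wherever $\Theta\leq2\delta$. Also $S\leq T(\theta)$ at $t=0$ if $C$ is large. Thus
\begin{equation}
T(\theta(x,t))\geq k(x-c_1t)-C. \label{thetasmall}
\end{equation}
Since $\liminf X/t\geq c$ by the spreading property, Lemma 1 applies.

Now let $c<c_2<\sigma$, and choose $x_n\to\infty$ with $T(u_0(x_n))\leq x_n/c_2$. The uniform solution $\varphi_n(t)$ issued from $u_0(x_n)$ reaches $\delta$ at a time $t_n\leq x_n/c_2$, and $t_n\to\infty$. Until then, the maximum principle gives $\varphi_n-u\leq e^{\sqrt\varepsilon(x-x_n)+2\varepsilon t}$. Hence $u(x,t_n)\geq\delta/2$ for $x\leq(c_2-2\sqrt\varepsilon)t_n-C$. A bounded time later $u\geq1/2$ there. Letting $\delta\to0$ and $c_2\to\sigma$ finishes the proof.

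\subsection{Drift and excess speed for long tails}
\label{D}

In this subsection and the next we assume Eq.~(\ref{power}). The function $P$ is that of Eq.~(\ref{main}). If $\sigma<c$, then $u_0\leq P\leq Cu_0$ for $x$ beyond some $x_0>0$.

\medskip\noindent\textbf{Result 2.} \emph{If $\int_0^\infty u_0<\infty$, then $u(x+ct,t)$ converges uniformly to a translate of $U$. Otherwise $X(t)-ct\to+\infty$. In the latter case, if $\sigma<c$,}
\begin{equation}
X(t)-ct\sim\kappa\int_{x_0}^{ct}P(x)\,dx. \label{drift}
\end{equation}

Suppose first that $\sigma<c$. Let $\varphi(x,t)$ solve $\varphi_t=f(\varphi)$ with $\varphi(x,0)=u_0(x)$, so that $T(\varphi)=T(u_0)-t$. We claim that for small $\rho>0$, large $t$ and $x\geq(1-\rho)ct$,
\begin{equation}
\varphi(x_+,t)-e^{-\gamma x}\leq\theta(x,t)\leq\varphi(x_-,t)+e^{-\gamma x},\qquad x_\pm=(1\pm\rho)x, \label{sandwich}
\end{equation}
where $\gamma$ depends on $\rho$. Put $\lambda=\rho c/8$. On the rectangle $[x_-,x_+]\times[0,t]$, the functions $\theta$ and $\varphi(x_\pm,s)$ are uniformly small, by Eq.~(\ref{thetasmall}) and $T(u_0)\geq kx-C$. So $|f'|\leq\lambda^2$ on their range. The differences $\theta(x',s)-\varphi(x_-,s)$ and $\varphi(x_+,s)-\theta(x',s)$ are nonpositive at $s=0$ and at most 1 on the sides. They therefore lie below $e^{2\lambda^2s}[e^{\lambda(x'-x_+)}+e^{\lambda(x_--x')}]$. At $(x,t)$ this is at most $2e^{-\lambda\rho x/2}$, which proves the claim.

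In this range $t/T(u_0)$ stays below a constant smaller than 1. Since $T(u)\sim u^{1-p}/[(p-1)r]$, we obtain
\begin{equation}
\varphi(x,t)\sim u_0(x)\left[1-(p-1)r\,t\,u_0(x)^{p-1}\right]^{-1/(p-1)} \label{phi}
\end{equation}
wherever $u_0(x)>0$. Consequently, for $|x-ct|\leq\rho ct$ and large $t$,
\begin{equation}
P_-(t)\leq\theta(x,t)\leq P_+(t),\qquad P_\pm(t)=(1\pm C\rho)\,P\big((1\mp3\rho)ct\big)\pm e^{-\gamma t}, \label{Ppm}
\end{equation}
with $C$ independent of $\rho$.

We insert these bounds in Eq.~(\ref{resp}). Because $X/t\to c$, the region $|z|>\rho ct/2$ contributes only exponentially small terms, both there and in $N$. Thus
\[
|\dot\Delta-\kappa cP_+|\leq C(P_+-P_-)+o(P_+)+CE+Ce^{-\gamma t},\qquad N^2\leq CP_+^2+Ce^{-\gamma t},
\]
and $\int^tE\leq C+C\int^tN^2$ by Eq.~(\ref{energy}).

Let $M(x)=\int_{x_0}^xP$. If $M$ is bounded, $\dot\Delta$ is integrable and $X-ct$ converges. If $M$ is unbounded, we use the monotonicity of $u_0$, which gives $xP(x)\leq CM(x)$ for $x\geq2x_0$. It follows that $M((1\pm3\rho)ct)=[1+O(\rho)]M(ct)$, and therefore
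\[
\Delta(t)=[\kappa+O(\rho)]\,M(ct)+O(1).
\]
Since $\rho$ is arbitrary, Eq.~(\ref{drift}) holds.

It remains to remove the restriction on $\sigma$ from the first two statements. A monotone integrable tail has $xu_0\to0$, so that $\sigma=0$. If the tail is not integrable, replace it for $x>0$ by $\min(u_0,\rho/x)$, which has $\sigma<c$ for small $\rho$. The new tail is not integrable either: otherwise it would be $o(1/x)$ and would eventually equal $u_0$. Its front drifts to $+\infty$ relative to $ct$, and by comparison so does the original one.

\medskip
Call a positive tail \emph{regular} if $u_0(x')/u_0(x)\to1$ whenever $x\to\infty$ and $x'/x\to1$. Power laws, with or without logarithmic factors, are regular.

\medskip\noindent\textbf{Result 3.} \emph{If $\sigma<c$ and the tail is regular, then}
\begin{equation}
\dot X(t)-c\sim\kappa c\,P(ct). \label{excess}
\end{equation}
\emph{If moreover $u_0\sim Ax^{-\alpha}$, and $1-u_0=O(e^{\nu x})$ at $-\infty$ for some $\nu>0$, then}
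\begin{equation}
\upsilon(t)-c\sim\left[(\kappa-1)c+\sigma\right]P(ct). \label{area}
\end{equation}

Regularity passes from $u_0$ to $P$. It also implies $u_0(x)\leq Cu_0(2x)$, so that $u_0$ is bounded below by a power of $x$. Equation~(\ref{Ppm}) then gives $\theta(x,t)\sim P(ct)$ whenever $x/t\to c$, as well as $N\leq Cu_0(ct)$. By Eq.~(\ref{energy}), $E\leq Cm^2$. Lemma 3 now yields Eq.~(\ref{excess}).

For the area we use $f(u)=b(u)(W-u_x)$ and $\int_0^1b=c$, which give
\begin{equation}
\upsilon-c=\int b(u)\,W\,dx. \label{areaW}
\end{equation}
We split this integral at $z=\pm L$, and let first $t$ and then $L$ tend to infinity.

(i) By Eq.~(\ref{speed}), the middle part divided by $m$ tends to $c\int b\,g\,dz$. By Eq.~(\ref{ident}) this equals $c(\kappa-1)$.

(ii) Behind the front, $W$ obeys Eq.~(\ref{wlin}) with $(u,W,0)$ in place of $(v,w,F)$. For large $L$ and $t$ we have $q\leq-q_0\equiv f'(1)/2$ on $z\leq-L$. Let $\hat m$ be the multiple of $t^{-\alpha}$ with $\hat m\sim m$, and reduce $\nu$ until $\nu^2+2c\nu\leq q_0/2$. Then
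\[
\left[2c\,g(U(-L))\,\hat m(t)+C_Le^{-q_0t/2}\right]e^{\nu(z+L)}
\]
is a supersolution that dominates $|W|$ at $z=-L$ and at a large starting time. This part is thus at most $[Cg(U(-L))+o(1)]\,m$, and $g(1)=0$.

(iii) The part ahead of the front equals
\[
\int_{z>L}\left[f(\theta)+F+b(v)w\right]dx-\int_{v(X+L,t)}^{u(X+L,t)}b .
\]
By the bounds on $E$, $F$ and $v$, all terms but the first add up to at most $[Ce^{-cL/2}+o(1)]\,m$. For the first we use Eqs.~(\ref{sandwich}) and (\ref{phi}). If $\alpha>1/(p-1)$, then $\sigma=0$ and the term is $O(t^{1-\alpha p})=o(m)$. If $\alpha=1/(p-1)$, then $\varphi\sim A(x-\sigma t)^{-\alpha}$ and the term is asymptotic to $\int_{ct}^\infty r\varphi^pdx\sim\sigma m$. Adding the three parts proves Eq.~(\ref{area}).

\medskip
For $u_0\sim Ax^{-\alpha}$ with $\alpha>1/(p-1)$, these results read
\[
\dot X-c\sim\kappa cA\,(ct)^{-\alpha},\qquad
X-ct\ \begin{cases}\text{converges},&\alpha>1,\\ \sim\kappa A\ln t,&\alpha=1,\\ \sim\kappa A(ct)^{1-\alpha}/(1-\alpha),&\alpha<1.\end{cases}
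\]
For $\alpha=1/(p-1)$ and $\sigma=(p-1)rA^{p-1}<c$, the amplitude $A$ is replaced by $A(1-\sigma/c)^{-1/(p-1)}$. In the quadratic case, for example, the tail $A/x$ with $A<1/\sqrt2$ produces the drift $3A(1-\sqrt2A)^{-1}\ln t$.

Nonmonotonic behavior can also last forever. For large $x$ take
\[
u_0(x)^{1-p}=(p-1)\,r\,x\left[2+\tfrac45\sin\ln x\right]/c .
\]
This tail is decreasing and regular, and has $\sigma=5c/6$. Equation~(\ref{excess}) gives
\[
\dot X-c\sim\kappa c\left\{(p-1)\,r\,t\left[1+\tfrac45\sin\ln(ct)\right]\right\}^{-1/(p-1)} .
\]
Since $\tfrac45\sqrt2>1$, the right side rises by a fixed factor once in each period of $\ln t$. The excess speed therefore has infinitely many maxima and minima.

\subsection{The power tail at the threshold}
\label{E}

When $\sigma=c$ for a power tail, the bracket in Eq.~(\ref{main}) tends to zero. The density that the front meets then depends on how far ahead it already is.

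\medskip\noindent\textbf{Result 4.} \emph{Suppose also that $f=ru^p+O(u^{p+1})$, and let $u_0=A_*x^{-1/(p-1)}[1+O(1/x)]$ with $(p-1)rA_*^{p-1}=c$. Then $u(X+z,t)\to U(z)$ uniformly, $\dot X\to c$, and}
\begin{equation}
X(t)-ct\sim\frac{c}{(p-1)\,r^{1/p}}\,(p\kappa t)^{1-1/p}. \label{edge}
\end{equation}

Let $\Lambda(x)=\int_1^xs^{-1/(p-1)}ds$, which is concave and at least $\ln x$. The hypotheses give $T(u_0(x))=x/c+O(\Lambda(x))$. We first show that
\begin{equation}
T(\theta(x,t))=\frac{x-ct}{c}+O\!\left(\Lambda(t)\,\frac xt\right),\qquad x\geq ct. \label{edgetail}
\end{equation}
Fix a large $t$, and for $0\leq s\leq t$ put $Z_\pm=k_\pm x-s\pm C_1\Lambda(t)$ with $k_\pm=1/c\pm C_1\Lambda(t)/t$. By concavity, $\Lambda(x)\leq\Lambda(t)(1+2x/t)$. For $C_1$ large, this inequality orders both of the following barriers correctly at $s=0$.

For the lower bound on $T(\theta)$, note that $0\leq f'(u)\leq C_0/T(u)$ for small $u$. Take $S=Z_-+B\ln Z_-$ on $Z_-\geq Z_0$, with $B=8C_0/c^2$. If $Z_0$ is large, the bracket in Eq.~(\ref{Seq}) is at most
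\[
-\frac{B}{Z_-}+\frac{B}{c^2Z_-^2}+\frac{4C_0}{c^2Z_-}\leq0 .
\]
The number $Z_0$ depends only on $f$, so we can choose $\delta$ with $T(2\delta)\geq Z_0+B\ln Z_0$. This orders the barrier on $Z_-=Z_0$. Hence $T(\theta)\geq Z_-$ for $Z_-\geq Z_0$, and the same inequality is trivial for $Z_-<Z_0$.

For the upper bound, take $S=T(\delta)+k_+^2\ln(1+e^{Z_+/k_+^2})$ on the whole line. Then $\Theta<\delta$, and the bracket equals $(1+e^{Z_+/k_+^2})^{-2}+f'(\Theta)S_x^2\geq0$. Hence $T(\theta)\leq S$, and Eq.~(\ref{edgetail}) follows.

Let $y=X-ct$. We compare $u_0$ with the smaller data $\min(u_0,Ax^{-1/(p-1)})$ and let $A\uparrow A_*$. Result 2 shows that $y/\Lambda(t)\to\infty$. Equation~(\ref{edgetail}) then gives $T(\theta(X+z,t))=(y+z)/c+o(y)$ for $|z|\leq y/2$. So Lemma 1 applies, $\dot y\to0$, and
\[
m\sim\left[(p-1)\,r\,y/c\right]^{-1/(p-1)},\qquad N\leq Cm .
\]
Since $\dot y\to0$ and $y\to\infty$, the ratio condition of Lemma 3 holds, and $m(s)\leq Cm(t)(1+t-s)$ for large $s\leq t$. Equation~(\ref{energy}) then gives $E\leq Cm^2$. By Lemma 3,
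\[
\dot y\sim\kappa c\left[(p-1)\,r\,y/c\right]^{-1/(p-1)},
\]
and integration yields Eq.~(\ref{edge}). In the quadratic case $A_*=1/\sqrt2$ and the drift is $\sqrt{3t}$.

\subsection{Decay times for a rescaled front}
\label{F}

We return to the three nonlinearities of Sec.~\ref{sec2} and to the initial data $u_0=U(x/\xi)$ of ref.~\cite{GKK}, which are shallower than $U$ for $\xi>1$.

\medskip\noindent\textbf{Result 5.} \emph{For $\xi\neq1$, the excess speed $\upsilon-c$ has the sign of $\xi-1$ at all times, and $t^{-1}\ln|\upsilon-c|\to-1/\tau$, where}
\begin{equation}
\tau=\frac4{c^2}\quad(\xi\leq2),\qquad\tau=\frac{\xi^2}{c^2(\xi-1)}\quad(\xi\geq2). \label{tau}
\end{equation}

The first value is the counterpart, for $f'(0)=0$, of the rate found for steep data in ref.~\cite{AHR}, and we adapt the barriers used there. By Result 2 there is a frame $\zeta=x-ct-x_\infty$ in which $u\to U(\zeta)$ uniformly. In this frame $W_t=W_{\zeta\zeta}+cW_\zeta+qW$, where $q$ is bounded and tends to $Q(U(\zeta))$ uniformly. Initially $W=(1-1/\xi)\eta(u_0)$. Hence $W$ keeps its sign, and Eq.~(\ref{areaW}) proves the first statement. Moreover, at each fixed time $|W|$ lies between two multiples of $e^{-c|\zeta|/\xi}$.

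Put $\lambda=\min(c/\xi,c/2)$, so that $1/\tau=\lambda(c-\lambda)$, and fix $\rho>0$. For large $t$ and $L$, the properties of $Q$ give $q\leq\rho$ everywhere, $q\leq-c^2$ on $\zeta\leq-L$, and $q\geq-\rho$ on $\zeta\geq L$. We use the supersolution $e^{-\lambda\zeta-(1/\tau-\rho)t}$ on the whole line, and then $e^{\lambda\zeta-(1/\tau-\rho)t}$ on $\zeta\leq-L$. They give $|W|\leq Ce^{-\lambda|\zeta|-(1/\tau-\rho)t}$.

For the lower bound we use small multiples of the subsolutions
\begin{align*}
&e^{-(1/\tau+\rho)t}\left[e^{-\lambda(\zeta-L)}-e^{-(c-\lambda)(\zeta-L)}\right]&&\text{on }\zeta\geq L,&&\text{if }\xi>2,\\
&e^{-(1/\tau+\rho+\pi^2/R^2)t}\,e^{-c\zeta/2}\sin[\pi(\zeta-L)/R]&&\text{on }L\leq\zeta\leq L+R,&&\text{if }\xi\leq2.
\end{align*}
On bounded sets of $\zeta$, $b(u)$ is bounded below by a positive constant at large times. Inserting both bounds in Eq.~(\ref{areaW}) and letting $\rho\to0$ and $R\to\infty$ proves Eq.~(\ref{tau}).

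The values of $4/c^2$ are $8$, $8.33$ and $11.16$ in the quadratic, logarithmic and cubic cases. This is the ordering reported in ref.~\cite{GKK}. That paper expects $\tau\to0$ as $\xi\to1$, but Eq.~(\ref{tau}) shows that $\tau$ is constant on both sides of $\xi=1$.

\section{Concluding remarks}
\label{sec4}

We have shown that the slow part of the transient has a simple description when $f'(0)=0$. The tail evolves as though the front were absent, and the front moves faster than $c$ by $\kappa c$ times the density it meets. There are two distinct thresholds. The front reaches the minimal speed when $\sigma<c$ and fails to do so when $\sigma>c$. It reaches a fixed position in the moving frame only when the tail is integrable. Between the two, Eq.~(\ref{drift}) gives the drift for every monotone tail, and Eq.~(\ref{edge}) gives it for the borderline power law.

The limiting exponent is thus 1 for the logarithmic and quadratic nonlinearities and $1/2$ for the cubic one, in place of the value near 3 seen in ref.~\cite{GKK}. Equation~(\ref{area}) suggests a reason for the difference. The tolerance of $10^{-7}$ used there is met only after a time of order $10^{7/\alpha}$, which grows quickly as $\alpha$ falls below 3.

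We have not treated nonmonotone initial data, exponents $1<p<2$, or general tails with $\sigma=c$. In the last case Lemmas 1 and 2 remain available whenever the free tail can be shown to be small at the front.

\begin{thebibliography}{99}
\bibitem{AW} D. G. Aronson and H. F. Weinberger, Adv. Math. \textbf{30}, 33 (1978).
\bibitem{GKK} L. Giuggioli, Z. Kalay and V. M. Kenkre, \emph{Study of transients in the propagation of nonlinear waves in some reaction diffusion systems}, arXiv:nlin/0612044.
\bibitem{SM} J. A. Sherratt and B. P. Marchant, IMA J. Appl. Math. \textbf{56}, 289 (1996).
\bibitem{KSM} A. L. Kay, J. A. Sherratt and J. B. McLeod, Proc. R. Soc. Edinburgh A \textbf{131}, 1133 (2001).
\bibitem{NB} D. J. Needham and A. N. Barnes, Nonlinearity \textbf{12}, 41 (1999).
\bibitem{LNK} J. A. Leach, D. J. Needham and A. L. Kay, Physica D \textbf{167}, 153 (2002).
\bibitem{Alfaro} M. Alfaro, Nonlinearity \textbf{30}, 687 (2017); arXiv:1505.04626.
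\bibitem{BCZ} E. Bouin, J. Coville and X. Zhang, arXiv:2312.09614.
\bibitem{WX} Y. Wu and X. Xing, Discrete Contin. Dyn. Syst. \textbf{20}, 1123 (2008).
\bibitem{FM} P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. \textbf{65}, 335 (1977).
\bibitem{Rothe} F. Rothe, Rocky Mountain J. Math. \textbf{11}, 617 (1981).
\bibitem{AHR} J. An, C. Henderson and L. Ryzhik, Ann. Inst. H. Poincar\'e C \textbf{42}, 895 (2025); arXiv:2307.09523.
\bibitem{LNK2} J. A. Leach, D. J. Needham and A. L. Kay, Q. J. Mech. Appl. Math. \textbf{56}, 217 (2003).
\bibitem{AHR0} J. An, C. Henderson and L. Ryzhik, Arch. Ration. Mech. Anal. \textbf{247}, 88 (2023).
\bibitem{Zlatos} A. Zlato\v{s}, Arch. Ration. Mech. Anal. \textbf{208}, 447 (2013).
\end{thebibliography}

\end{document}
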